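\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{A short proof of Vorontsov's theorem on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_X$ be the group of automorphisms of a K3 surface $X$ which act trivially on the N\'eron--Severi lattice, and let $N$ be its order. Suppose that the transcendental lattice is non-unimodular of rank $\varphi(N)$. Vorontsov's theorem says that $N$ takes ten values and that each value belongs to exactly one surface. We give a short proof of the whole statement. A Pfaffian yields the list of values. For uniqueness, one singular fiber determines the action of $H_X$ on a Weierstrass equation, and the action then determines the equation; a similar count of monomials settles the one non-elliptic case. No class numbers, period arguments or fixed point formulas are needed.
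\end{abstract}

\maketitle

\section*{Introduction}

All K3 surfaces in this note are complex and projective. For such a surface $X$, let $S_X$ be the N\'eron--Severi lattice, $T_X$ the transcendental lattice, $t(X)$ the rank of $T_X$, and $\omega_X$ a non-zero holomorphic $2$-form. Put
\[
H_X=\ker\bigl(\operatorname{Aut}(X)\to O(S_X)\bigr),\qquad h(X)=|H_X|.
\]
The subject starts from two facts due to Nikulin [Ni, Theorem 3.1, Corollary 3.3]. First, $H_X$ is finite cyclic and acts faithfully on $\C\omega_X$. Second, if an automorphism multiplies $\omega_X$ by a primitive $N$-th root of unity, then all its eigenvalues on $T_X$ are primitive $N$-th roots of unity, so that the Euler function $\varphi(N)$ divides $t(X)$. In particular $\varphi(h(X))$ divides $t(X)$. We call $X$ \emph{extremal} if $\varphi(h(X))=t(X)$.

The unimodular extremal surfaces were classified by Kondo [Ko]. We recall his result for context only.

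\head{Theorem 1.} \emph{The map $X\mapsto h(X)$ is a bijection from the isomorphism classes of extremal K3 surfaces with unimodular $T_X$ onto $\{12,28,36,42,44,66\}$.}
\medskip

Our concern is the other half of the classification, which goes back to an announcement of Vorontsov [Vo].

\head{Theorem 2.} \emph{Let $\Omega=\{3,9,27,5,25,7,11,13,17,19\}$.}

(1) \emph{If $X$ is extremal and $T_X$ is not unimodular, then $h(X)\in\Omega$.}

(2) \emph{For every $N\in\Omega$ there is exactly one extremal K3 surface $X$ with $h(X)=N$, up to isomorphism. Its transcendental lattice is not unimodular.}
\medskip

Part (1) and the existence in part (2) were proved in [Ko]. Uniqueness was proved by Machida and Oguiso [MO] for $N=25$ and by Oguiso and Zhang [OZ] for the other nine values. The surfaces are the following. We take the equations from [LSY], up to signs and the substitution $t\mapsto 1/t$.

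\head{Kondo's surfaces.} Let $\zeta=e^{2\pi i/N}$. For $N\neq25$, let $X_N$ be the elliptic surface in the table, and define $g_N$ by
\begin{equation}\tag{$*$}
g_N^*(x,y,t)=(\zeta^{2m}x,\ \zeta^{3m}y,\ \zeta^{w}t).
\end{equation}
The last four columns list the reducible fibers and a rank $r$; they are verified in \S2.
\[
\begin{array}{c|l|c|ccc|c}
N & X_N & (m,w) & t=0 & t=\infty & t=1 & r\\ \hline
19 & y^2=x^3+tx+t^{11}    & (1,4) & III   &       &    & 3\\
17 & y^2=x^3+tx+t^{10}    & (1,4) & III   & IV    &    & 5\\
13 & y^2=x^3+t^3x+t^{11}  & (3,4) & III^* &       &    & 9\\
11 & y^2=x^3+t^3x+t^{10}  & (3,4) & III^* & IV    &    & 11\\
7  & y^2=x^3+t^3x+t^{8}   & (3,4) & III^* & IV^*  &    & 15\\
5  & y^2=x^3+t^3x+t^{7}   & (3,4) & III^* & II^*  &    & 17\\ \hline
27 & y^2=x^3+t^2(t^9-1)   & (2,6) & IV    &       &    & 4\\
9  & y^2=x^3+t^4(t^3-1)   & (4,6) & IV^*  & II^*  &    & 16\\
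3  & y^2=x^3+t^5(t-1)^2   & (5,6) & II^*  & II^*  & IV & 20
\end{array}
\]
In every row $m$ is prime to $N$. In the first six rows the equation is $y^2=x^3+t^mx+t^j$ with $2j=3m+N$. The tenth surface is the double plane
\[
X_{25}:\ y^2=x_0^6+x_0x_1^5+x_1x_2^5,\qquad
g_{25}^*(x_0,x_1,x_2,y)=(x_0,\zeta^{-5}x_1,\zeta x_2,y).
\]

Two kinds of uniqueness proof are known. The geometric proof in [OZ] starts, for prime $N\ge5$, from an arbitrary Jacobian fibration. It lists the possible singular fibers by the Lefschetz formula, removes the unwanted configurations by changing the fibration (with the help of Mordell--Weil lattices), and recovers the equation from the discriminant and the $J$-invariant. The powers of $3$ are treated one at a time. Artebani, Sarti and Taki [AST, Theorem 8.4] gave another geometric proof for $N=13,17,19$.

The arithmetic proof, due to Brandhorst [Br], is uniform and applies to many more surfaces. It rests on the fact that the fields $\Q(\zeta)$ have class number one, on the description of their totally positive units as norms, on the uniqueness of a primitive embedding of $T_X$ in the K3 lattice, and on the global Torelli theorem. Bayer-Fluckiger [BF, \S27] also obtains existence arithmetically, and refers to [Br] for uniqueness.

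Here we prove all of Theorem 2 without these tools. Beyond Nikulin's two facts, we use only the classification of $p$-elementary hyperbolic lattices, and textbook material on linear systems and Weierstrass equations. The idea is to construct $X_N$ first and to carry its fibration over to an unknown surface $X$ by an isometry of N\'eron--Severi lattices. The single fiber over $t=0$ then forces a generator of $H_X$ to have the form $(*)$, and the equation of $X$ can be read off from two congruences. This one argument covers all nine elliptic surfaces.

Several ingredients are borrowed. The semi-invariance of Weierstrass coefficients is used in [OZ] and [Sc]. Fibrations are obtained from the isometry class of $S_X$ in [OZ, \S2] and [AST]. The two determinant relations in \S1 are known; see [Br] for the first and compare [GM] for the second. The use of the monomials $x_k^5x_l$ in \S4 is a standard device for smooth hypersurfaces; see [GL]. What we add is the way these are combined, and in particular the use of Lemma (3.4) in place of the determination of all singular fibers.

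We also recover the following consequence, which is applied to log Enriques surfaces in [OZ].

\head{Corollary 3.} \emph{If a K3 surface $X$ has an automorphism $g$ of order $p\in\{13,17,19\}$, then $(X,\langle g\rangle)\simeq(X_p,\langle g_p\rangle)$.}

\section*{\S1. The determinant of the transcendental lattice}

In this section $X$ is an extremal K3 surface, $N=h(X)$, and $d=|\det T_X|=|\det S_X|$.

\head{Proposition (1.1).} \emph{The integer $N$ is not twice a power of an odd prime. If $N$ is a power of an odd prime $p$, then $d=p$. In all other cases $d=1$.}

\head{\normalfont\emph{Proof.}} Since $\varphi(N)=t(X)\ge2$, we have $N\ge3$. Let $g$ be the isometry of $T=T_X$ induced by a generator of $H_X$. Its characteristic polynomial is the cyclotomic polynomial $\Phi_N$.

The natural isomorphism $T^*/T\simeq S_X^*/S_X$ is equivariant, so $g$ is trivial on $T^*/T$. Thus $(1-g)T^*\subset T\subset T^*$, and
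\[
d\ \text{ divides }\ [T^*:(1-g)T^*]=\Phi_N(1).
\]
Next, the integral form $(u,gv)-(gu,v)=(u,(g-g^{-1})v)$ on $T$ is alternating, so its determinant is the square of its Pfaffian. Since $g-g^{-1}=g^{-1}(g-1)(g+1)$, it follows that
\[
d\,\Phi_N(1)\,\Phi_N(-1)\ \text{ is a square.}
\]
The pair $(\Phi_N(1),\Phi_N(-1))$ equals $(p,1)$ if $N=p^k$ and $(1,p)$ if $N=2p^k$, where $p$ is an odd prime. It equals $(2,2)$ if $N$ is a power of $2$, and $(1,1)$ otherwise. In these four cases the two relations give, respectively, $d=p$, a contradiction, $d=1$ and $d=1$. \qed

\head{Corollary (1.2).} \emph{Let $Y$ be a K3 surface, and let $n$ be a power of an odd prime with $t(Y)=\varphi(n)$. If $H_Y$ contains an element of order $n$, then $h(Y)=n$.}

\head{\normalfont\emph{Proof.}} We have $n\mid h(Y)$ and $\varphi(h(Y))\mid\varphi(n)$. Hence $Y$ is extremal and $h(Y)$ is $n$ or $2n$. The second value is excluded by (1.1). \qed

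\section*{\S2. Existence of the ten surfaces}

We now fix $N\in\Omega$ and check that Kondo's surface has the required properties.

\head{Proposition (2.1).} \emph{The surface $X_N$ is an extremal K3 surface, and $H_{X_N}=\langle g_N\rangle$ has order $N$.}
\medskip

We first recall the facts on Weierstrass equations used here and in \S3; see [Mi] or [Hu, Chapter 11]. The K3 surfaces with a Jacobian fibration, that is, an elliptic fibration with a chosen section, are the relatively minimal elliptic surfaces defined by equations
\[
y^2=x^3+a(t)x+b(t),\qquad \deg a\le8,\quad \deg b\le12,\quad \Delta:=4a^3+27b^2\ne0,
\]
which are \emph{minimal}: at every point of $\PP^1$, the orders of vanishing satisfy $v(a)\le3$ or $v(b)\le5$. Here $v_\infty(a)=8-\deg a$ and $v_\infty(b)=12-\deg b$. Once the coordinate $t$ is chosen, $(x,y)$ is unique up to $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ with $\lambda\in\C^*$. One may take $\omega=dx\wedge dt/y$. The Kodaira types we meet are characterized as follows, with $n=v(\Delta)\geq1$ in the case of $I_n$:
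\[
\begin{array}{c|ccccccc}
 & I_n & II & III & IV & IV^* & III^* & II^*\\ \hline
v(a) & 0 & \ge1 & 1 & \ge2 & \ge3 & 3 & \ge4\\
v(b) & 0 & 1 & \ge2 & 2 & 4 & \ge5 & 5\\
\text{components} & n & 1 & 2 & 3 & 7 & 8 & 9
\end{array}
\]
The intersection matrix of the components of a reducible fiber determines its type, except that it does not distinguish $I_2$ from $III$, or $I_3$ from $IV$.

\head{\normalfont\emph{Proof of Proposition} (2.1).} Let $N\ne25$. The equation of $X_N$ is minimal and is preserved by $g_N$, which has order $N$. The discriminant is $t^{3m}(4+27t^N)$ when $w=4$, and $27b^2$ when $w=6$. From this and the orders of $a$ and $b$ one reads off the reducible fibers listed in the Introduction. Moreover $g_N^*\omega=\zeta^{w-m}\omega$, and $w-m$ is prime to $N$.

The automorphism $g_N$ preserves the fiber class, the zero section and each reducible fiber. In each of these fibers, the symmetries of the dual graph fixing the component met by the zero section form a group of order at most $2$. As $N$ is odd, $g_N$ preserves every component. It therefore fixes pointwise a sublattice of $S_{X_N}$ of rank
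\[
r=2+\sum_{\text{fibers}}(\text{number of components}-1),
\]
and the table shows that $r\ge21-\varphi(N)$.

Let $N=25$. The partial derivatives $6x_0^5+x_1^5$, $5x_0x_1^4+x_2^5$ and $5x_1x_2^4$ have no common zero in $\PP^2$, so $X_{25}$ is a K3 surface. In the chart $x_0=1$, the form $\omega=dx_1\wedge dx_2/y$ is multiplied by $\zeta^{-4}$. The pullback of a line spans a fixed sublattice of rank $r=1=21-\varphi(25)$.

In every case, then, $\varphi(N)$ divides $t(X_N)$, while $t(X_N)\le22-r\le\varphi(N)+1$. Hence $t(X_N)=\varphi(N)$ and $\operatorname{rank}S_{X_N}\le r+1$. So all eigenvalues of $g_N^*$ on $S_{X_N}$ are $1$, with at most one exception. That remaining eigenvalue is a rational root of unity of odd order, so it is $1$ too. Thus $g_N\in H_{X_N}$, and (1.2) applies. \qed

\section*{\S3. Uniqueness when $h(X)\ne25$}

Let $X$ be an extremal K3 surface with $h(X)=N\in\Omega$. Let $p$ be the prime dividing $N$, and let $g$ generate $H_X$. We shall prove:

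\head{Proposition (3.1).} \emph{If $N\ne25$, then $X\simeq X_N$.}
\medskip

The first lemma holds for $N=25$ as well.

\head{Lemma (3.2).} \emph{There is an isometry $\psi:S_{X_N}\to S_X$ which maps the ample cone onto the ample cone.}

\head{\normalfont\emph{Proof.}} By (1.1) and (2.1), both lattices are even and hyperbolic of rank $22-\varphi(N)$, with discriminant group $\Z/p$. For an odd prime $p$, an even hyperbolic lattice of rank at least $3$ with discriminant group $(\Z/p)^k$ is determined by its rank and $k$ [RS, \S1]. This gives an isometry when $N\neq25$.

When $N=25$, half the quadratic form is a binary form $\alpha u^2+\beta uv+\gamma v^2$ with $\beta^2-4\alpha\gamma=5$. Reduce it so that $|\beta|\le|\alpha|\le|\gamma|$. Then $\alpha\gamma=-1$ and $|\beta|=1$, so the form is equivalent to $u^2+uv-v^2$. Again the lattices are isometric.

The ample cone of a K3 surface is one of the chambers cut out of the positive cone by the hyperplanes orthogonal to $(-2)$-classes. The reflections in these hyperplanes generate a group which is transitive on the chambers [Hu, Chapter 8]. Composing our isometry with $\pm1$ and an element of this group gives $\psi$. \qed
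\medskip

For the rest of the section let $N\ne25$, and take $(m,w)$ from the row of $X_N$.

\head{Lemma (3.3).} \emph{The surface $X$ has a Jacobian fibration, with minimal equation $y^2=x^3+a(t)x+b(t)$, whose reducible fibers lie over the same values of $t$ and have the same intersection matrices as those of $X_N$, and such that}
\begin{equation}\tag{$**$}
g^*(x,y,t)=(\lambda^2x,\lambda^3y,\mu t),\qquad a(\mu t)=\lambda^4a(t),\qquad b(\mu t)=\lambda^6b(t)
\end{equation}
\emph{for some pair $(\lambda,\mu)$ of order $N$ in $\C^*\times\C^*$.}

\head{\normalfont\emph{Proof.}} The classes of smooth rational curves are the $(-2)$-classes which are positive on the ample cone and define its walls. The fiber classes of elliptic fibrations are the primitive nef classes of square $0$ [Hu, Chapters 2 and 8]. Both kinds of classes therefore correspond under $\psi$. So $\psi$ takes the fiber class of $X_N$ to the fiber class $F$ of a fibration on $X$, and the zero section to a section. It also matches the components of reducible fibers, since these are exactly the smooth rational curves orthogonal to the fiber class.

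As $g$ is trivial on $S_X$, it preserves $F$ and every smooth rational curve. It thus preserves the section, and acts on the base fixing the points under the reducible fibers. This action has finite order, so it is either trivial or a rotation with exactly two fixed points. In both cases we can choose $t$ so that $g^*t=\mu t$ and the reducible fibers lie where the table puts them. Now $g^*x$ and $g^*y$ satisfy the minimal equation with coefficients $a(\mu t)$ and $b(\mu t)$. The uniqueness of Weierstrass coordinates gives $(**)$, and $(\lambda,\mu)$ has the same order as $g$. \qed

\head{Lemma (3.4).} \emph{The fiber of $X$ over $t=0$ has the same Kodaira type as that of $X_N$. After replacing $g$ by another generator of $H_X$, we have $(\lambda,\mu)=(\zeta^m,\zeta^w)$.}

\head{\normalfont\emph{Proof.}} If the types differ, then the fiber of $X$ is $I_2$ or $I_3$, and $N\in\{17,19,27\}$. In that case $a(0)b(0)\ne0$, so $(**)$ gives $\lambda^4=\lambda^6=1$. As $N$ is odd, $\lambda=1$, and so $\mu$ has order $N$. Then $\Delta$ is a polynomial in $t^N$, and it cannot vanish to order $2$ or $3$ at $t=0$. This contradiction proves the first assertion.

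Consequently $v_0(a)=m$ if $w=4$, and $v_0(b)=m$ if $w=6$. Either way, the coefficient of $t^m$ in $(**)$ gives
\[
\mu^m=\lambda^w.
\]
Since $m$ is prime to $N$, we can write $\lambda=\nu^m$ with $\nu^N=1$, and then $\mu=\nu^w$. The root $\nu$ is primitive because $(\lambda,\mu)$ has order $N$. Passing to a power of $g$, we get $\nu=\zeta$. \qed

\head{\normalfont\emph{Proof of Proposition} (3.1).} By $(**)$ and (3.4), the monomial $t^k$ can occur
\[
\text{in $a$ only if } wk\equiv4m,\qquad \text{in $b$ only if } wk\equiv6m\pmod N.
\]
We are still free to replace $(a(t),b(t))$ by $(c^{-4}a(\tau t),c^{-6}b(\tau t))$ with $c,\tau\in\C^*$.

Suppose $w=4$, so that $N=p\ge5$, and put $j=(3m+p)/2$. The congruences say that $k\equiv m$ in $a$ and $k\equiv j$ in $b$, modulo $p$. The fiber over $0$ gives $v_0(a)=m$ and $v_0(b)>3m/2>j-p$. Hence
\[
a\in t^m\,\C[t^p],\qquad b\in t^j\,\C[t^p].
\]
If $p\ge7$, then $m+p>8$ and $j+p>12$. If $p=5$, the fiber $II^*$ over $\infty$ gives $\deg a\le4$ and $\deg b=7$. So in all cases $a=At^m$ and $b=Bt^j$. Here $A\ne0$, and minimality at $\infty$ forces $B\ne0$. Since $4j-6m\ne0$, the equations $c^4=A\tau^m$ and $c^6=B\tau^j$ have a solution in $\C^*\times\C^*$. This brings the equation of $X$ to that of $X_N$.

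Suppose $w=6$, so that $p=3$. The first congruence has no solution modulo $3$. The second says that $k\equiv m\pmod{N/3}$. Since $v_0(b)=m$, we obtain
\[
a=0,\qquad b\in t^m\,\C[t^{N/3}].
\]
For $N=27$ we have $\deg b\le12$, and for $N=9$ the fiber $II^*$ over $\infty$ gives $\deg b=7$. In both cases $b=t^m(At^{N/3}+B)$ with $B\neq0$, and minimality at $\infty$ forces $A\ne0$. A choice of $\tau$ and then of $c$ makes $A=1$ and $B=-1$. For $N=3$, the fiber over $1$ cannot be $I_3$ because $a=0$, so it is $IV$. Then $b$ has degree $7$ and vanishes to orders $5$ and $2$ at $0$ and $1$. It is therefore a constant multiple of $t^5(t-1)^2$, and $c$ removes the constant. \qed

\section*{\S4. Uniqueness when $h(X)=25$}

We keep $X$ and $g$ as at the beginning of \S3. A plane sextic now takes the place of the Weierstrass equation.

\head{Proposition (4.1).} \emph{If $N=25$, then $X\simeq X_{25}$.}

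\head{\normalfont\emph{Proof.}} By (3.2), $X$ has an ample class $D$ with $D^2=2$. The lattice $S_X$ has rank $2$ and determinant $-5$, so it has no non-zero isotropic vector. On a K3 surface without such a class, every ample linear system is free of base points ([SD]; see also [Hu, Chapter 2]). Thus $|D|$ makes $X$ a double cover $y^2=f(x_0,x_1,x_2)$ of $\PP^2$, branched along a smooth sextic.

The group $H_X$ fixes $D$, so it acts on $\PP^2$ and preserves the sextic. This action is faithful, since $H_X$ has odd order and the covering group has order $2$. Choose coordinates in which $g$ acts by $x_k\mapsto\zeta^{e_k}x_k$ with $e_k\in\Z/25$. This substitution multiplies $f$ by a power of $\zeta$. As $6$ is prime to $25$, we may add a constant to all the $e_k$ and assume that $f$ is invariant. Some $e_k$ is a unit, because $g$ has order $25$ on $\PP^2$. After changing the generator, that weight is $1$.

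The sextic is not singular at the $k$-th coordinate point, so $f$ contains a monomial $x_k^5x_l$, possibly with $l=k$. Invariance gives $e_l=-5e_k$. The set of weights is therefore stable under multiplication by $-5$. It contains $1$, hence also $-5$ and $25=0$, and we may number the coordinates so that
\[
(e_0,e_1,e_2)=(0,-5,1).
\]
A sextic monomial $x_0^{\alpha}x_1^{\beta}x_2^{\gamma}$ is invariant exactly when $\gamma\equiv5\beta\pmod{25}$. This leaves only $x_0^6$, $x_0x_1^5$ and $x_1x_2^5$. All three occur in $f$, since each is the only invariant monomial of the form $x_k^5x_l$ for its value of $k$. Rescaling $x_0$, $x_1$, $x_2$ in turn makes their coefficients $1$. \qed

\section*{\S5. Conclusion}

\head{\normalfont\emph{Proof of Theorem} 2.} If $X$ is extremal and $T_X$ is not unimodular, then $h(X)$ is a power of an odd prime by (1.1), and $\varphi(h(X))=t(X)\le21$. The odd prime powers satisfying this bound are exactly the elements of $\Omega$. This proves (1). In (2), existence is (2.1), uniqueness is (3.1) together with (4.1), and non-unimodularity is (1.1). \qed

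\head{\normalfont\emph{Proof of Corollary} 3.} An automorphism of finite order which fixes $\omega_X$ has order at most $8$ [Ni]. So $g$ multiplies $\omega_X$ by a primitive $p$-th root of unity, and $p-1$ divides $t(X)\le21$. Hence $t(X)=p-1$ and $\operatorname{rank}S_X=23-p<p-1$. A lattice of rank less than $p-1$ has no automorphism of order $p$, so $g\in H_X$. By (1.2), $X$ is extremal with $H_X=\langle g\rangle$. Theorem 2 gives an isomorphism $X\simeq X_p$, and any such isomorphism carries $H_X$ to $H_{X_p}=\langle g_p\rangle$. \qed

\end{document}
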